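\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,slashed}
\newcommand{\Rho}{\mathsf{P}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\bF}{\mathbb{F}}
\newcommand{\bG}{\mathbb{G}}
\newcommand{\tp}{\mathrm{top}}
\DeclareMathOperator{\tr}{tr}
\newtheorem{theorem}{Theorem}

\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{center}
{\Large\bf Gauge Fields Coupled to Scale:}\\[2mm]
{\Large\bf Einstein Backgrounds, Gravitini, and Higher Spins}\\[8mm]
{\sc Abstract}
\end{center}

{\small
\begin{quote}
The tractor Rarita--Schwinger equation of Shaukat and Waldron was derived for conformally flat backgrounds, and they asked whether non-minimal couplings could lift this restriction. We answer this question for their system and for all massless, totally symmetric fields with nonzero cosmological constant in dimensions $d\geq4$. Their equation is gauge invariant precisely when the scale tractor is parallel. No local coupling extends the massless gravitino to all backgrounds. For every spin $s\geq5/2$, integer or half-integer, no local coupling preserves the gauge symmetry and Bianchi identity on all Einstein backgrounds. Any finite number of derivatives is allowed, and neither an action nor parity invariance is assumed. The obstruction appears by second order in the Weyl tensor, so the Fradkin--Vasiliev coupling of a single field cannot be completed even when that field is only a probe. For fermions with a Hermitian action, the obstruction survives mixing with any ghost-free collection of other fermions.
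\end{quote}
}

\tableofcontents

\section{Introduction}

A classical field theory can always be made Weyl invariant by coupling it to a scale, and tractor calculus keeps this symmetry manifest. Gover, Shaukat and Waldron used this idea to describe massive, massless and partially massless bosons by a single set of equations~\cite{GSW}. Shaukat and Waldron extended it to spinors and supersymmetry~\cite{SW}. Weyl invariance is not the only local symmetry at stake, however: a field of spin $s\geq1$ has a gauge invariance of its own, which can restrict the background. The Rarita--Schwinger system of~\cite{SW} was constructed on conformally flat spaces, and the possibility of doing better with non-minimal couplings was left open.

Here we settle that question and its higher spin analog. For massless fields with cosmological constant $\Lambda\neq0$ in dimension $d\geq4$, allowing all local couplings, the outcome is
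\begin{center}
\begin{tabular}{c|c|c}
spin & extends to all Einstein metrics & extends to all metrics\\ \hline
$1$ & yes & yes\\
$3/2,\ 2$ & yes & no\\
$\geq5/2$ & no & no
\end{tabular}
\end{center}
The affirmative entries are classical, and the role of the Einstein condition for spins $3/2$ and $2$ is well known~\cite{Townsend,DW,DH}. Our main result is the last line, together with its extension to arbitrary ghost-free systems of fermions.

For $\Lambda=0$, higher spins fail to couple to gravity already at first order in the curvature~\cite{AD,Porrati}. That argument does not survive a cosmological constant. Fradkin and Vasiliev cancelled the first order variation using higher derivative terms with inverse powers of $\Lambda$~\cite{FV}; see~\cite{BLS,Vasiliev} for higher dimensions and~\cite{Zinoviev} for a recent treatment of all spins in four dimensions. It is widely expected that these couplings cannot be completed for a single field. The evidence comes from the closure and representation theory of higher spin algebras~\cite{KV,BPST} and from conformal field theories with higher spin currents~\cite{MZ,AlbaDiab}. Those arguments concern a theory in which the higher spin field interacts and gravitates. They do not directly address a linear probe, which need have no gauge algebra, action or dual field theory. Curved background obstructions are also known for \emph{conformal} higher spins~\cite{NT,GT}, which are different systems. We know of no earlier proof of the last line of the table.

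Our method combines familiar ideas. Killing tensors of the free theory map gravitons to higher spin modes, as in the analysis of cubic vertices in~\cite{JT}. Linearized gravitational waves extend to second order only if certain charges vanish~\cite{Moncrief}. Fermionic charges of too high a spin are excluded by positivity~\cite{HLS}. The new step is an identity for a flux, derived from the linear probe equation alone, whose relevant term can be shown to be nonzero without knowing the non-minimal couplings.

The next Section fixes our tractor conventions, and Section~\ref{RS} treats the Rarita--Schwinger equation. Section~\ref{HS} formulates the general problem. In Sections~\ref{waves}--\ref{flux} we construct the test backgrounds, compute their effect on Killing spinors and tensors, and derive the flux identity. We apply it to systems of fermions in Section~\ref{fermions} and to a single field of any spin in Section~\ref{single}. A count of physical modes is given in Appendix~\ref{count}.

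\section{Coupling to Scale}

We follow the conventions of~\cite{SW} and refer to~\cite{BEG} for tractor calculus. A choice of metric gives a tractor frame $(Y^M,Z^M_m,X^M)$ whose nonzero products are $X.Y=1$ and $Z_m.Z_n=\eta_{mn}$. In terms of the Schouten tensor $\Rho_{mn}$, with trace $\Rho$, the tractor connection is
\begin{equation}\label{conn}
\cD_mX=Z_m\,,\qquad \cD_mZ_n=-\eta_{mn}Y-\Rho_{mn}X\,,\qquad \cD_mY=\Rho_m{}^nZ_n\,.
\end{equation}
On tractors of weight $w$, the Thomas $D$-operator and double-$D$ operator are
\begin{align*}
D^M&=(d+2w-2)(wY^M+Z^M_m\cD^m)-X^M(\cD^m\cD_m+w\Rho)\,,\\
D^{MN}&=-2X^{[M}\big(wY^{N]}+Z^{N]}_m\cD^m\big)\,,
\end{align*}
and $D_MD^M=0$ on any conformal manifold. The scale $\sigma$ determines the scale tractor $I^M=\frac1dD^M\sigma$, which is parallel exactly when $\sigma^{-2}g$ is Einstein. In the canonical scale $\sigma=1$ we have $I=Y-\frac{\Rho}{d}X$.

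Tractor spinors carry parallel Dirac matrices $\Gamma^M$. When $I.I\neq0$ they are split by
$$
\Pi_\pm=\tfrac12(1\pm\Gamma.\hat I)\,,\qquad \hat I=I/\sqrt{I.I}\,.
$$
For an Einstein metric the Cotton tensor vanishes, and the curvature on tractor spinors is $[\cD_m,\cD_n]=\frac14W_{mnpq}\Gamma^{pq}$, where $W$ is the Weyl tensor.

A Weyl invariant local expression in $(g,\sigma)$ is determined by its value at $\sigma=1$, where it is a covariant local expression in the metric. Conversely, every such expression becomes Weyl invariant upon replacing $g$ by $\sigma^{-2}g$. To survey all tractor couplings it therefore suffices to survey all covariant couplings in the canonical scale.

\section{Tractor Rarita--Schwinger Equation}\label{RS}

The system of~\cite{SW} consists of a weight $w$ tractor vector-spinor obeying
\begin{equation}\label{tRS}
\Gamma_{MNR}I_S\mathcal R^{SNR}=0\,,\qquad D_M\Psi^M=0=\Pi_+\Psi^M\,,
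\end{equation}
where $\mathcal R^{MNR}=3D^{[MN}\Psi^{R]}$. Its gauge transformation is $\delta\Psi^M=D^M\Xi$, with $\Xi$ of weight $w+1$ and\footnote{The opposite projector is printed for the parameter in~\cite{SW}. Field and parameter must lie in the same eigenspace, because a parallel $I$ commutes with $D^M$.} $\Pi_+\Xi=0$. The weight controls the mass, and $w=-1$ is the massless value. We claim that
\begin{quote}
{\it For $I.I\neq0$ and $w\neq-d/2$, the system~\eqref{tRS} is gauge invariant if and only if the scale tractor is parallel.}
\end{quote}

To see this, insert $D^R\Xi$ in $\mathcal R^{MNR}$ and use~\eqref{conn}. Terms containing a second $X$, and symmetric terms, drop out. The terms $X^{[M}Y^NZ^{R]}_m\cD^m\Xi$ cancel, their total coefficient being proportional to $w-(w+1)+1$. In any background we are left with
$$
\delta\mathcal R^{MNR}=-3(d+2w)\,X^{[M}Z^N_mZ^{R]}_n\,[\cD^m,\cD^n]\,\Xi\,.
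$$
If $I$ is parallel, then in the canonical scale $I.X=1$ and $I.Z_m=0$, so
$$
\Gamma_{MNR}I_S\,\delta\mathcal R^{SNR}=-\tfrac14(d+2w)\,W^{mnpq}\,\Gamma_{Mmn}\Gamma_{pq}\,\Xi=0\,.
$$
The last step holds because, on expanding the product of Dirac matrices, every term involves either a trace of $W$ or its antisymmetrization over three indices. The constraints are preserved since $D_MD^M=0$ and $[D^M,\Pi_+]=0$.

Conversely, the middle slot of $\Pi_+D^M\Xi=0$ says that $v=\cD_m\hat I$ obeys $\Gamma.v\,\Pi_-=0$. Choose a non-null $v'$ orthogonal to $v$ and $\hat I$. Then $\Gamma.v'$ exchanges the two eigenspaces and anticommutes with $\Gamma.v$, whence $v=0$. In the canonical scale the $Y$ component of $\cD_m\hat I$ is $\partial_m(I.I)^{-1/2}$. Thus $I.I$ is constant and $I$ is parallel, as claimed.

This is the tractor form of a standard identity of cosmological supergravity~\cite{Townsend}. With $\widetilde\nabla_\mu=\nabla_\mu+\frac12\gamma_\mu$ and $\Lambda=-\frac12(d-1)(d-2)$, it reads
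\begin{equation}\label{sugra}
\gamma^{\mu\nu\rho}[\widetilde\nabla_\nu,\widetilde\nabla_\rho]\,\varepsilon=(G^{\mu\nu}+\Lambda g^{\mu\nu})\gamma_\nu\varepsilon\,.
\end{equation}
So no new couplings are needed to pass from conformally flat to conformally Einstein backgrounds. We next ask what they could achieve beyond this.

\section{Higher Spins}\label{HS}

We work in the canonical scale, and set the anti de Sitter radius to one. Symmetric tensors and tensor-spinors are written, in an orthonormal frame, as polynomials in an auxiliary vector $u^m$. Let $r$ be the integer part of $s$. The field $\phi$ takes values in the space $\bF$ of degree $r$ polynomials that are doubly traceless (bosons) or triply $\gamma$-traceless (fermions). The parameter $\xi$ takes values in the space $\bG$ of degree $r-1$ polynomials that are traceless or $\gamma$-traceless. The gauge variation is $K_0\xi$, where
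$$
K_0=u\cdot\nabla\quad\mbox{(bosons)}\,,\qquad K_0=u\cdot\nabla+\tfrac12\slashed u\quad\mbox{(fermions)}\,.
$$
Let $E_0$ be the Euler--Lagrange operator of the Fronsdal or Fang--Fronsdal action~\cite{Fronsdal,FF}, of order $\ell=2$ or $1$ respectively, and let $N_0$ be the adjoint of $K_0$. We use three standard properties of these operators.
\begin{enumerate}
\item In constant curvature, $E_0K_0=0=N_0E_0$.
\item At a non-null covector, the kernel of the principal symbol of $E_0$ is the image of that of $K_0$. In other words, flat space solutions off the light cone are pure gauge.
\item The formal transposes $(N_0^*,E_0^*,K_0^*)$ form a system of the same kind. For fermions it is the Dirac conjugate system.
\end{enumerate}

By a \emph{coupling} we mean differential operators $(K,E,N)$ of any finite order that reduce to $(K_0,E_0,N_0)$ in constant curvature. They are to be built from the metric, volume form, Dirac matrices, covariant derivative and curvature, with constant complex coefficients. In particular,
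\begin{equation}\label{K}
K=K_0+(\mbox{terms with at least one factor }\nabla^k\widehat R\,,\ k\geq0)\,,
\end{equation}
where $K_0$ now uses the curved connection and $\widehat R$ is the deviation of the Riemann tensor from its anti de Sitter value. On Einstein metrics $\widehat R=W$. We call the coupling \emph{consistent on Einstein backgrounds} if
\begin{equation}\label{consistent}
EK=0=NE
\end{equation}
hold by virtue of $R_{\mu\nu}=-(d-1)g_{\mu\nu}$ and its derivatives.\footnote{Einstein's equations are regular and formally integrable~\cite{Gasqui}, so this is the same as requiring~\eqref{consistent} for every Einstein metric. Only the expansion through second order in $\widehat R$ will matter, so smooth non-polynomial functions of the curvature may also be allowed.} The first identity is gauge invariance and the second is the Bianchi identity. For equations that come from an action, the first implies the second.

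\begin{theorem}\label{T1}
Let $d\geq4$.
\begin{enumerate}
\item[(a)] For $s\geq3/2$, no coupling obeys $EK=0$ for all metrics.
\item[(b)] A coupling consistent on Einstein backgrounds exists if and only if $s\leq2$. For $s\geq5/2$, the identities~\eqref{consistent} cannot hold even modulo terms cubic in $W$ and its derivatives.
\end{enumerate}
\end{theorem}

No reality condition is imposed, and~\eqref{consistent} are algebraic identities among frame components. Complex rescalings of the frame therefore extend the Theorem to every signature and every $\Lambda\neq0$. Existence for $s\leq2$ follows from Maxwell's equations, the identity~\eqref{sugra} and the linearized Einstein equations. The rest of the proof occupies the following Sections.

\section{Gravitational Waves}\label{waves}

Write anti de Sitter space as
$$
g_0=z^{-2}(dz^2-dt^2+dy^idy^i)\,,\qquad z>0\,,\quad i=1,\dots,d-2\,.
$$
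From now on all fields are independent of the $y^i$. A linearized gravitational wave is $h=z^{-2}H_{ij}dy^idy^j$, with
\begin{equation}\label{wave}
H_{ij}=\epsilon_{ij}f(z)e^{-i\omega t}\,,\qquad f''-\frac{d-2}{z}f'+\omega^2f=0\,,
\end{equation}
where $\epsilon$ is symmetric and traceless and $\omega$ is real and nonzero. The solutions are $z^\nu$ times Bessel functions of order $\nu=(d-1)/2$ and argument $|\omega|z$. The exponents at $z=0$ are $0$ and $d-1\geq3$. Hence, as $z\to0$,
\begin{equation}\label{small}
f=f(0)+O(z^2)\,,\qquad f'=O(z)\,,\qquad f''=O(1)\,,
\end{equation}
and these estimates are preserved by $z\partial_z$. The only solutions with $f(0)=0$ are the multiples of $z^\nu J_\nu(|\omega|z)$.

Take any two waves $h_1,h_2$, with data $(\epsilon_1,f_1,\omega)$ and $(\epsilon_2,f_2,-\omega)$. In general their superposition does not extend to second order, because it carries radial momentum. We cancel that momentum with a rescaled copy. Let a hat denote pullback by the isometry $(t,z,y)\mapsto2(t,z,y)$, and introduce commuting nilpotent parameters obeying
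$$
\alpha_1\alpha_2=\theta\,,\qquad \beta_1\beta_2=-2^{-d}\,\theta\,,
$$
all other products of $\alpha_1,\alpha_2,\beta_1,\beta_2,\theta$ being zero. We claim that
\begin{equation}\label{g}
g=g_0+\alpha_1h_1+\alpha_2h_2+\beta_1\hat h_1+\beta_2\hat h_2+\theta\,z^{-2}k(z)
\end{equation}
is Einstein for a suitable $k=k_{tt}dt^2+k_{ij}dy^idy^j$.

Only the coefficient of $\theta$ needs checking, and it is independent of $t$. Components with a single $y$ index vanish by the symmetry $y\mapsto-y$. The remaining components of the Ricci equation tangent to the slices of constant $z$ are regular second order ordinary differential equations for $k$. They can be solved with arbitrary data at $z=1$. By the contracted Bianchi identity, it then suffices to impose the $zz$ and $zt$ constraints at $z=1$.

The $zz$ constraint contains $k$ through a nonzero multiple of $\partial_z(k_{ii}-k_{tt})$, and is solved by choosing this datum. For the $zt$ constraint, let $q$ be the $yy$ block of $g$. Since $g_{zz}$ and $\det q$ are independent of $t$,
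$$
R_{zt}=-\tfrac14\tr\big(q^{-1}\partial_tq\;q^{-1}\partial_zq\big)=\theta\,\big[M(z)-2^{-d}\cdot4M(2z)\big]\,,
$$
where $M=\frac{i\omega}4\tr(\epsilon_1\epsilon_2)(f_1f_2'-f_2f_1')$. The Wronskian of~\eqref{wave} is proportional to $z^{d-2}$, so $R_{zt}=0$. This proves the claim.

All cubic expressions in the parameters vanish. Consequently~\eqref{consistent} holds exactly on the background~\eqref{g}, even if it is only assumed modulo terms cubic in $W$.

\section{Killing Spinors and Tensors}\label{killing}

The rotations of the $y^i$ act on our fields by the group $Spin(d-2)$. Let $\bF_\tp\subset\bF$ consist of the polynomials in $u_\perp=(u^i)$ alone that are traceless, or $\gamma$-traceless. It is the sum of all subrepresentations whose highest weight begins with $s$ (for $d=4$, of the charges $\pm s$). The projection $\phi\mapsto\phi_\tp$ sets $u^t=u^z=0$ and discards multiples of $u_\perp^2$, or of $\slashed u_\perp$.

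These representations do not occur in $\bG$. So $\phi_\tp$ is invariant under the free gauge transformations, and by property~2 it obeys a decoupled ordinary differential equation with invertible leading coefficient. Appendix~\ref{count} verifies the expected fact that
\begin{equation}\label{phys}
E_0\phi=0\,,\quad\omega\neq0\qquad\Longrightarrow\qquad \phi-\phi_\tp\ \mbox{ is pure gauge.}
\end{equation}

We use the frame $e^m=dx^m/z$, whose spin connection is $\varpi^m{}_z=-e^m$ for $m\neq z$. The translations along $t$ and $y^i$ are Killing vectors with components proportional to $z^{-1}$. If $\varepsilon$ is constant and $\gamma_z\varepsilon=\varepsilon$, then $z^{-1/2}\varepsilon$ is annihilated by $\nabla_\mu+\frac12\gamma_\mu$. Products of these objects solve $K_0\xi=0$. For $s\geq2$ we choose
\begin{equation}\label{xi}
\xi=z^{1-s}\,u^t\zeta\quad\mbox{(bosons)}\,,\qquad
\xi=z^{1-s}\Big(u^t-\frac{\slashed u_\perp\gamma^t}{d+2s-7}\Big)\zeta\quad\mbox{(fermions)}\,.
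\end{equation}
Here $\zeta(u_\perp)$ is a constant polynomial of degree $r-2$. It is traceless for bosons, while for fermions it is $\gamma$-traceless and obeys $\gamma_z\zeta=\zeta$. The second fermionic term makes $\xi$ $\gamma$-traceless. For $s=3/2$ we take $\xi=z^{-1/2}\varepsilon$.

Now perturb the frame by $\delta e^i=\frac12H_{ij}e^j$, holding the frame components of $\xi$ fixed, and define
$$
T_\xi h=(\delta K)\,\xi\,.
$$
Since $K_0\xi=0$, the linearization of $EK\xi=0$ is
\begin{equation}\label{first}
E_0\,T_\xi h=0\,.
\end{equation}
Thus $T_\xi$ turns gravitons into spin $s$ modes. It depends on the unknown couplings in~\eqref{K}, but its leading behavior at the boundary does not:
\begin{quote}
{\it For every coupling, every $s\geq2$ and every wave~\eqref{wave},
\begin{equation}\label{lead}
(T_\xi h)_\tp=\frac{i\omega\kappa}{2}\,f(0)\,z^{2-s}e^{-i\omega t}\,\big[\epsilon_{ij}u^iu^j\,\zeta\big]_\tp+O(z^{3-s})\,,
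\end{equation}
where $\kappa=1$ for bosons and $\kappa=1+1/(d+2s-7)$ for fermions.}
\end{quote}

Consider the non-minimal terms first. The metric $g_0+h$ is conformal to a flat metric plus $H$. So the frame components of its linearized Weyl tensor are $z^2$ times second derivatives of $H$, and are $O(z^2)$ by~\eqref{small}. Background covariant derivatives act by $z\partial_t$, $z\partial_z$ and constant matrices. They worsen neither this estimate nor $\xi=O(z^{1-s})$. Every non-minimal term is therefore $O(z^{3-s})$, however many derivatives it has.

For the minimal term, let $a$ run over $t,z$. The torsion constraint gives $\delta\varpi^i{}_a=\frac12z\,\partial_aH_{ij}\,e^j$ as the only change in the frame components of the connection. Hence
\begin{equation}\label{minimal}
(\delta K_0)\,\xi=\tfrac12\,z\,\partial_aH_{ij}\,u^j\Big(u^i\frac{\partial}{\partial u_a}-u^a\frac{\partial}{\partial u_i}+\tfrac12\gamma^i\gamma^a\Big)\xi\,,
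\end{equation}
with the last term absent for bosons. The terms with $a=z$ are $O(z^{3-s})$ because $zf'=O(z^2)$, and the middle term has no top part. For $a=t$, the first term gives~\eqref{lead} with $\kappa=1$. The last term gives the fermionic correction, because $\gamma^i\gamma^t\slashed u_\perp\gamma^t=2u^i-\slashed u_\perp\gamma^i$. This establishes~\eqref{lead}.

The leading coefficient is not identically zero. Indeed, define
\begin{equation}\label{hw}
(\epsilon_\pm)_{ij}u^iu^j=(u^1\pm iu^2)^2\,,\qquad \zeta_+=(u^1+iu^2)^{r-2}\,\varepsilon_+\,,
\end{equation}
where $\varepsilon_+=1$ for bosons. For fermions, $\varepsilon_+$ is a highest weight spinor with $\gamma_z\varepsilon_+=\varepsilon_+$, so that $(\gamma^1+i\gamma^2)\varepsilon_+=0$. For $\epsilon_+$ and $\zeta_+$, the bracket in~\eqref{lead} is $(u^1+iu^2)^r\varepsilon_+$, which already lies in $\bF_\tp$. When $s=3/2$, the same computation gives the leading term $-\frac{i\omega}4f(0)z^{1/2}e^{-i\omega t}\epsilon_{ij}u^j\gamma^i\gamma^t\varepsilon$. This too lies in $\bF_\tp$, and it is nonzero for suitable $\epsilon$ and $\varepsilon$.

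Part (a) of Theorem~\ref{T1} now follows. If $EK=0$ for all metrics, then~\eqref{first} holds for an arbitrary function $f$. We may write $(T_\xi h)_\tp=e^{-i\omega t}Lf$ with $L$ an ordinary differential operator. For compactly supported $f$, this is a compactly supported solution of a regular differential equation, so it vanishes. Hence $L=0$, contradicting the leading terms just found.

\section{The Flux Identity}\label{flux}

Consider fields that are trigonometric polynomials in $t$, and let angle brackets denote the average over $t$. For a field $\phi$ and a dual field $\chi$, integration by parts defines a bilinear flux $\cJ_g$ by
$$
\partial_z\cJ_g(\chi,\phi)=\big\langle\sqrt{-g}\,(\chi\cdot E\phi-E^*\chi\cdot\phi)\big\rangle\,.
$$
It involves finitely many $z$-derivatives of $\chi$ and $\phi$, and is constant on solutions. Moreover, pure gauge fields carry no flux:
\begin{equation}\label{null}
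EK=0\,,\quad E^*\chi=0\qquad\Longrightarrow\qquad \cJ_g(\chi,K\xi)=0\quad\mbox{for all }\xi\,.
\end{equation}
To see this, multiply $\xi$ by a function of $z$ that equals one near a given slice and vanishes near another. The flux is still constant, is unchanged on the first slice, and is zero on the second. The same holds with the roles of the field and its dual exchanged.

Suppose now that the coupling is consistent on Einstein backgrounds. Then $E^*N^*=0$, and by property~3 the previous Section applies equally to $N^*$. Let $\xi'$ be a solution of $N_0^*\xi'=0$ of the form~\eqref{xi}, and put $T'_{\xi'}h=(\delta N^*)\xi'$. On the background~\eqref{g}, equation~\eqref{null} gives
$$
\cJ_g(N^*\xi',K\xi)=0\,.
$$
Both arguments vanish at zeroth order in the nilpotent parameters. So the coefficient of $\theta$ involves only their first order parts and the free flux $\cJ=\cJ_{g_0}$. Neither $k$ nor the second order couplings appear, and we obtain
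$$
Q(h_1,h_2)-2^{-d}\,Q(\hat h_1,\hat h_2)=0\,,
$$
where
$$
Q(h_1,h_2)=\cJ(T'_{\xi'}h_2,T_\xi h_1)+\cJ(T'_{\xi'}h_1,T_\xi h_2)\,.
$$

The two terms are related by the dilation. Because $\hat\xi=2^{1-s}\xi$, covariance gives $T_\xi\hat h=2^{s-1}\widehat{T_\xi h}$, and similarly for $T'$. Because $\sqrt{-g_0}=z^{-d}$, we have $\cJ(\hat\chi,\hat\phi)=2^{d-1}\cJ(\chi,\phi)$ on solutions. Thus $Q(\hat h_1,\hat h_2)=2^{2s+d-3}Q(h_1,h_2)$, and we arrive at
\begin{equation}\label{identity}
\big(1-2^{2s-3}\big)\,Q(h_1,h_2)=0\,.
\end{equation}
The prefactor vanishes precisely for the gravitino, for which $Q$ scales like a momentum. For $s\geq5/2$, consistency requires $Q=0$ for \emph{every} pair of waves of opposite frequencies.

\section{Ghost-Free Fermions}\label{fermions}

For fermions with a Hermitian action, $Q$ is a sum of terms of one sign. This lets us treat many fields at once.

In this Section the background is real anti de Sitter space. Call a mode \emph{ingoing} if it equals $e^{-i\omega(t-z)}$, with real $\omega\neq0$ of either sign, times a function with an asymptotic expansion in descending powers of $z$ as $z\to\infty$. The expansion is required to be differentiable term by term. Rescale $\cJ$ by a fixed constant so that $\cJ(\bar\phi,\phi)$ is the radial component of the probability current. We call a free fermion system \emph{ghost-free} if this flux is nonnegative on ingoing solutions. That is, waves falling through the Poincar\'e horizon do not carry negative probability.

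Fang--Fronsdal fields with the conventional sign of the action are ghost-free. By~\eqref{phys} and~\eqref{null} only $\psi=\phi_\tp$ contributes, and on $\bF_\tp$ the kinetic term is that of a Dirac field. So
$$
\partial_t\psi+V\partial_z\psi+z^{-1}C\psi=0\,,\qquad \cJ(\bar\psi,\psi)=z^{1-d}\,\psi^\dagger V\psi\,,
$$
where $V=(\gamma^t)^{-1}\gamma^z$ is Hermitian with $V^2=1$, and $C$ is a constant matrix. This equation bounds $|\partial_z(\psi^\dagger\psi)|$ by a multiple of $\psi^\dagger\psi/z$, so a nonzero solution cannot decay faster than all powers. A nonzero ingoing solution therefore has a leading term $e^{-i\omega(t-z)}z^\mu a$ with $a\neq0$, and the equation forces $Va=a$. Its flux is constant and is positive at large $z$. Hence the flux is \emph{strictly} positive whenever $\phi_\tp\neq0$. The same argument covers Dirac fields of any real mass.

\begin{theorem}\label{T2}
Let $d\geq4$. Consider a Fang--Fronsdal field of spin $s\geq5/2$ together with finitely many other ghost-free fermions, massless or massive, in anti de Sitter space. No local, covariant, Hermitian quadratic action extending the sum of their free actions preserves the spin $s$ gauge symmetry on all Einstein backgrounds. This holds for arbitrary curvature mixing in the action and gauge transformations, and even modulo terms cubic in $W$.
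\end{theorem}

Suppose such an action exists. Now $K$ maps the spin $s$ parameter into all of the fields, and $E^*$ and $N^*$ are the conjugates of $E$ and $K$. The derivation of~\eqref{identity} is unchanged. So is the estimate~\eqref{lead} for the spin $s$ component of $T_\xi h$.

Choose $\zeta=\zeta_+$ and $\xi'=\bar\xi$. For $h_1$ take $\epsilon_+$, a frequency $\omega>0$ and the Hankel solution $f_1=z^\nu H^{(1)}_\nu(\omega z)$, and set $h_2=\bar h_1$. Since $T'_{\bar\xi}h=\overline{T_\xi\bar h}$,
$$
Q=\cJ\big(\overline{T_\xi h_1},T_\xi h_1\big)+\cJ\big(\overline{T_\xi h_2},T_\xi h_2\big)\,.
$$
Both waves are ingoing. The operator $T_\xi$ consists of derivatives and powers of $z$, so both images are ingoing solutions of the free equations. Every field thus contributes nonnegatively to $Q$. Moreover $f_1(0)\neq0$, so by~\eqref{lead} the spin $s$ component of $T_\xi h_1$ has a nonzero top part and contributes positively. Hence $Q>0$, contradicting~\eqref{identity}. This proves Theorem~\ref{T2}.

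Only those fields on which the spin $s$ parameter acts enter this argument. It therefore also excludes infinite towers, provided that, through second order in the curvature, this parameter acts on finitely many fields.

\section{Single Fields}\label{single}

It remains to prove part (b) of Theorem~\ref{T1}, where positivity is not available. Let $s\geq5/2$, and suppose that a consistent coupling exists. By~\eqref{phys} and~\eqref{null}, only top parts contribute to $Q$. We first isolate their dependence on the polarizations.

Let $U$ be the irreducible $Spin(d-2)$ module generated by $\zeta_+$, with highest weight $\lambda=(s-2,\dots)$, and let $\mathcal E$ be the space of polarizations $\epsilon$. The highest weights in $U\otimes\mathcal E$ have the form $\lambda+\mu$, with $\mu$ a weight of $\mathcal E$. So the only constituent that also occurs in $\bF_\tp$ is the Cartan product $U_s$, generated by $\zeta_+\otimes\epsilon_+$, and it has multiplicity one. (For $d=4$ the constituents have charges $s$ and $s-4$, and the conclusion is the same.) Let $\pi$ be the orthogonal projection onto $U_s$.

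The module $U_s$ occurs in $\bF_\tp$ once for bosons. It occurs twice for fermions, since a spacetime spinor consists of two transverse spinors. The field equations have order two and one respectively. In both cases, then, the solutions of type $U_s$ and frequency $\omega$ form a space $U_s\otimes\mathcal S_\omega$ with $\dim\mathcal S_\omega=2$. By Schur's lemma,
$$
(T_\xi h)_\tp=\pi(\zeta\otimes\epsilon)\otimes\tau_\omega f\,,
$$
where $\tau_\omega$ maps the two dimensional space of solutions of~\eqref{wave} linearly to $\mathcal S_\omega$.

We claim that $\tau_\omega$ is invertible. Using~\eqref{wave} to remove higher derivatives of $f$, each component of $\tau_\omega f$ takes the form
$$
z^{1-s}e^{-i\omega t}\big[a(z)f+b(z)\,zf'\big]\,,
$$
with polynomials $a,b$ that do not depend on $f$. This is where locality is essential. Suppose $\tau_\omega f=0$ with $f\neq0$. By~\eqref{lead}, $f(0)=0$, so $f$ is a multiple of $z^\nu J_\nu(|\omega|z)$. This function has infinitely many simple zeros, and $b$ must vanish at each of them. Hence $b=0$, and then $a=0$, for every component. That would make $\tau_\omega$ vanish identically, contradicting~\eqref{lead}.

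The dual module $U^*$ occurs among the polynomials $\zeta'$ of the transposed system. For fermions this is because each eigenspace of $\gamma_z$ is a full transverse spinor module, which is self-dual. The same reasoning therefore gives invertible maps $\tau'_\omega$ onto two dimensional spaces $\mathcal S'_\omega$. The flux pairs $\mathcal S'_{-\omega}$ with $\mathcal S_\omega$ nondegenerately, since it is the Green form of an ordinary differential operator with invertible leading coefficient. Thus both
$$
B_+(f_1,f_2)=\cJ(\tau'_{-\omega}f_2,\tau_\omega f_1)\,,\qquad B_-(f_1,f_2)=\cJ(\tau'_\omega f_1,\tau_{-\omega}f_2)
$$
are nondegenerate bilinear forms.

Now normalize $\zeta_+$ and $\epsilon_\pm$ to unit length, take $\zeta=\zeta_+$, and let $\zeta'$ be its Hermitian conjugate. Apply~\eqref{identity} first with $(\epsilon_1,\epsilon_2)=(\epsilon_+,\epsilon_-)$ and then with $(\epsilon_-,\epsilon_+)$. This yields
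\begin{equation}\label{two}
B_++\rho B_-=0=\rho B_++B_-\,,\qquad \rho=\|\pi(\zeta_+\otimes\epsilon_-)\|^2\,.
\end{equation}
Here $0\leq\rho\leq1$, with $\rho=1$ only if $\zeta_+\otimes\epsilon_-$ lies in $U_s$. To exclude this, consider the cross term of the quadratic Casimir on $U\otimes\mathcal E$. Its expectation value in a product of unit weight vectors is the inner product of their weights. It therefore acts on $U_s$ by $2(s-2)$, while its expectation value in $\zeta_+\otimes\epsilon_-$ is $-2(s-2)$. These differ unless $s=2$. Hence $\rho<1$, and~\eqref{two} forces $B_\pm=0$. This contradiction completes the proof of Theorem~\ref{T1}.

The proof also allows auxiliary or St\"uckelberg fields, such as those filling the extra slots of a tractor. Suppose that in constant curvature they form a decoupled sector whose solutions at nonzero frequency are pure gauge. Whatever their curvature mixing with $\phi$, they drop out of $Q$ by~\eqref{null}.

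\section{Conclusions}

The tractor Rarita--Schwinger equation needs an Einstein scale, but not conformal flatness. Among massless symmetric fields, that extension stops at spin two. The two consistent gauge fields beyond spin one escape our obstruction in different ways: the gravitino because $2^{2s-3}=1$ in~\eqref{identity}, and the graviton because $\rho=1$ in~\eqref{two}. Wherever the Fradkin--Vasiliev vertex provides a first order coupling, second order in the Weyl tensor is exactly where a higher spin probe fails.

These results do not conflict with higher spin gravity, where the backgrounds contain further fields and locality is not assumed. They also do not exclude special families of Einstein metrics, such as self-dual ones. We have not treated partially massless fields, for which the relevant boundary term is of higher order than the one computed in~\eqref{lead}. Nor have we treated multiplets of bosons, whose contributions to $Q$ can cancel. The flux argument applies in both settings, and should constrain the spectra that are possible there.

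\appendix

\section{Physical Modes}\label{count}

Here we prove~\eqref{phys}. Fix a frequency $\omega\neq0$, and give dual fields frequency $-\omega$. All operators are then ordinary differential operators in $z$.

First, $K_0$ is injective on such modes. Its symbol is injective at every nonzero complex covector, so its kernel on all of spacetime is finite dimensional. But a solution of frequency $\omega\neq0$ would give, by dilations, solutions of infinitely many frequencies. Likewise $N_0^*$ is injective.

Choose a complement $\bF_1\subset\bF$ to the image of the symbol of $K_0$ at $dz$, and similarly $\bF_1'\subset\bF^*$ for $N_0^*$. By solving a first order equation for the parameter, any field can be gauged to take values in $\bF_1$. The residual parameters form a space $\mathcal G$ of dimension $\dim\bG$. Define $\mathcal G'$ in the same way for the transposed system.

By property~2, the components of $E_0\phi=0$ obtained by pairing with $\bF_1'$ form a regular system of order $\ell$ for $\phi\in\bF_1$. Its solution space $\mathcal V$ has dimension $\ell\dim\bF_1$, and $\cJ$ pairs it nondegenerately with its transposed counterpart $\mathcal V'$. By~\eqref{null}, those elements of $\mathcal V$ that solve all components of $E_0\phi=0$ are orthogonal to the subspace $N_0^*\mathcal G'\subset\mathcal V'$, of dimension $\dim\bG$. They also include the subspace $K_0\mathcal G$, of the same dimension. The space of solutions modulo gauge thus has dimension at most
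\begin{equation}\label{bound}
\ell\,(\dim\bF-\dim\bG)-2\dim\bG\,.
\end{equation}

Let $n_k$ be the dimension of the space of traceless, or $\gamma$-traceless, polynomials of degree $k$. Then $\dim\bG=n_{r-1}$, while $\dim\bF$ is $n_r+n_{r-2}$ for bosons and $n_r+n_{r-1}+n_{r-2}$ for fermions. In both cases~\eqref{bound} equals $\ell\,(n_r-2n_{r-1}+n_{r-2})$. The generating function $\sum n_kx^k$ is $(1+x)/(1-x)^{d-1}$ for bosons, and the spinor dimension times $1/(1-x)^{d-1}$ for fermions. Multiplying by $(1-x)^2$ lowers the number of variables $u^m$ by two, so~\eqref{bound} equals $\ell\dim\bF_\tp$.

The solutions with values in $\bF_\tp$ form a space of exactly this dimension, and no nonzero one is pure gauge. They therefore exhaust the solutions modulo gauge, which proves~\eqref{phys}.

\end{document}
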